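# Scattering and Spectral Curves of Cyclic Monopoles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the surfaces of revolution $\Sigma_k^l$ formed by strongly centred $SU(2)$ monopoles of charge $k$ with cyclic symmetry $C_k$, for all $k\ge 2$ and $0\le l<k$. We classify their geodesics. None is closed or bounded, and for $l\neq0$ the $k$ incoming monopoles turn into two clusters exactly when their impact parameter is at most $\frac12\sqrt{l(k-l)}$. We express the metric in terms of complete hyperelliptic integrals, and show that the spectral curves obey a rational differential equation. For $l=0$ we find the spectral curves in every charge, by a conformal map onto the exterior of $k$ equally spaced slits.

## 0. Introduction

The slow motion of $SU(2)$ Bogomolny monopoles of charge $k$ is approximated by geodesic motion on their moduli space $M_k$ [1]. Atiyah and Hitchin found the metric on $M_2$ [2]. For larger $k$ it is known exactly on a few geodesic submanifolds, notably copies of the Atiyah–Hitchin manifold [3] and a curve of tetrahedral 4-monopoles [4].

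Manton and Murray [5], in work later extended with Hitchin [6], showed that the strongly centred monopoles with $C_k$ symmetry form geodesic surfaces of revolution $\Sigma_k^l$. They described the geodesics of zero angular momentum. On these, $k$ monopoles collide in a plane, and either scatter through $\pi/k$ (if $l=0$) or leave along the axis as clusters of charges $l$ and $k-l$. They conjectured that the other geodesics resemble those for $k=2$, and left open which cyclic curves are spectral curves.

Sutcliffe [7] and Braden [8] reduced Nahm's equations for these monopoles to the affine Toda equations. Sutcliffe found approximate solutions for $k=3,4$, and Braden, D'Avanzo and Enolski computed the curves for $k=3$, $l=1$ numerically [9]. Braden and Disney-Hogg solved the case $k=3$, $l=0$ with elliptic functions, and reduced the equations further under dihedral symmetry [10]. As far as we know, the metric on $\Sigma_k^l$ and its general geodesics have not been found for any $k\geq3$, nor the curves of any of these families for general $k$. In this paper we prove the conjecture on geodesics for all $k$ and $l$, with the exact threshold between the two kinds of scattering. We also obtain a formula for the metric and, for $l=0$, the spectral curves.

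In Section 1 we recall the Toda equations and their boundary conditions. In Section 2 we show that the radius of $\Sigma_k^l$ is strictly monotone, and in Section 3 we examine the two ends of the surface. In Section 4 we compute the metric from the spectral curve, and in Section 5 we find the curves for $l=0$. In Section 6 we classify the geodesics. Three of our tools come from other subjects: maximum principles for Toda systems, as used for cyclic Higgs bundles [11], period preserving deformations of hyperelliptic curves [12], and comb mappings [13].

We use the units and twistor coordinates $(\eta,\zeta)$ of [5]. Conventions for the rational map differ in the literature by the reflection $x_3\to-x_3$. This exchanges $l$ and $k-l$, and affects none of our theorems.

## 1. Cyclic monopoles and Nahm data

The monopoles in $\Sigma_k^l$ have rational maps
$$R(z)=\frac{\mu z^l}{z^k-\nu},\qquad \mu^k\nu^l=\pm1, \tag{1.1}$$
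where $\nu=0$ is allowed only if $l=0$, and then gives the axisymmetric monopole. Put $\nu=e^{\sigma+i\theta}$ and $r=|\nu|^{1/k}$. The surface is a complex curve in a Kähler manifold, and rotation about the $x_3$-axis translates $\theta$. Its metric is therefore
$$F(\sigma)\,(d\sigma^2+d\theta^2). \tag{1.2}$$
We normalise the metric on $M_k$ so that it is $k|dx|^2$ on translations. It is enough to study $\nu>0$. A dot will denote $\partial/\partial\sigma$.

By Hitchin's theorem [14], a monopole, up to phase, is equivalent to a solution of Nahm's equations, up to constant unitary conjugation. With $B=-(T_1+iT_2)$ and $H=-iT_3=H^\dagger$, these are
$$B'=[B,H],\qquad H'=\tfrac12[B^\dagger,B],\qquad 0<s<2, \tag{1.3}$$
where a prime denotes $d/ds$. The $k\times k$ matrices have simple poles at $s=0,2$, whose residues define irreducible representations of $su(2)$.

We recall the reduction of [7, 8]. Cyclic symmetry gives a unitary $g$ with $gBg^{-1}=e^{2\pi i/k}B$ and $gHg^{-1}=H$. At $s=0$ the residue of $H$ has distinct eigenvalues and that of $B$ is a raising operator. So $g$ is diagonal in the weight basis, with distinct eigenvalues in geometric progression. Hence $H=\mathrm{diag}(h_j)$, and the only non-zero entries of $B$ are the $B_{j,j+1}$, with indices mod $k$. Their phases are constant and their product is $\nu$, so we can take $B_{j,j+1}=e^{u_j/2}$ with $u_j$ real. Writing $w_j=e^{u_j}$ and $(Aw)_j=2w_j-w_{j-1}-w_{j+1}$, we obtain
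$$u''=Aw,\qquad u_j'=2(h_{j+1}-h_j),\qquad \sum u_j=2\sigma,\qquad \sum h_j=0. \tag{1.4}$$

At each pole the residue of $B$ is nilpotent of rank $k-1$, so exactly one $w_j$ stays bounded. At $s=0$ it is $w_0$; let it be $w_m$ at $s=2$, with $0\le m<k$. Then
$$w_j\sim\frac{j(k-j)}{s^2}\quad(s\to0),\qquad w_{m+j}\sim\frac{j(k-j)}{(2-s)^2}\quad(s\to2),\qquad 0<j<k. \tag{1.5}$$

We claim that $m=l$. The rational map is a constant multiple of $\tilde\psi^{\,T}(z-B)^{-1}\psi$, where $\psi$ is the solution of $\psi'=-H\psi$ decaying fastest at $s=0$, and $\tilde\psi$ is the solution of $\tilde\psi'=H\tilde\psi$ decaying fastest at $s=2$ [15]. By (1.4) and (1.5) these point along the basis vectors $e_k$ and $e_{m+1}$. The $(m+1,k)$ entry of $(z-B)^{-1}$ is a multiple of $z^m/(z^k-\nu)$, which proves the claim.

The matrix $\Lambda(\zeta)=(i\zeta)^{-1}B+i\zeta B^\dagger+2iH$ satisfies $\Lambda'=[\Lambda,H+\zeta B^\dagger]$. With $\lambda=\eta/i\zeta$ and $W=(i\zeta)^{-k}$, the spectral curve is
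$$\det(\lambda-\Lambda)=Q(\lambda)-\nu(W+W^{-1})=0, \tag{1.6}$$
where
$$Q(\lambda)=\lambda^k-\alpha\lambda^{k-2}+\cdots,\qquad \alpha=\sum w_j-2\sum h_j^2. \tag{1.7}$$
In the usual form $\eta^k+\alpha\eta^{k-2}\zeta^2+\dots=0$, this is the coefficient called $\alpha$ in [5]. The quotient of the spectral curve by $C_k$ is the hyperelliptic curve
$$X:\quad y^2=Q^2-4\nu^2,\qquad y=\nu(W-W^{-1}). \tag{1.8}$$

## 2. The metric and a maximum principle

For a vector $x$ whose components sum to zero, put $\|x\|^2=\langle x,A^{-1}x\rangle$. This equals $\sum p_j^2$, where $p_{j+1}-p_j=x_j$ and $\sum p_j=0$. Let $V$ be the space of functions in $H^1((0,2),\mathbb R^k)$ which vanish at both ends and whose components sum to zero. Define
$$a(s)=(1-\tfrac s2)e_0+\tfrac s2e_l,\qquad \mathcal E(\xi)=\int_0^2\Big(\|\xi'\|^2+\sum w_j\xi_j^2\Big)ds. \tag{2.1}$$
For $\xi\in V+\mathbb Ra$, the component $\xi_j$ vanishes wherever $w_j$ has a pole. By Hardy's inequality, $\mathcal E$ is therefore a bounded quadratic form on this space. It is coercive on $V$.

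We first check that $u$ depends analytically on $\sigma$. Fix $\sigma_0$, with solution $u^0$. By (1.4) and (1.5), the difference $\delta=u-u^0$ is smooth on $[0,2]$, lies in $V+2(\sigma-\sigma_0)a$, and satisfies
$$\int_0^2\Big(\langle\delta',A^{-1}\xi'\rangle+\sum w_j^0(e^{\delta_j}-1)\xi_j\Big)ds=0\qquad\text{for all }\xi\in V. \tag{2.2}$$
For given $\sigma$ there is only one such $\delta$, as we see by taking $\xi$ to be the difference of two of them. By Hardy's inequality and the embedding $H^1\subset C^0$, the left side of (2.2) defines an analytic map $V+\mathbb Ra\to V^*$. Its derivative along $V$ at $\delta=0$ is the coercive form $\mathcal E$. The implicit function theorem now shows that $\delta$ is an analytic function of $\sigma$ with values in $H^1$. Since $u''=Aw$, the coefficients of $Q$ are analytic too.

Put $v=\frac12\dot u$. Then $v\in V+a$, and differentiating (2.2) gives $\mathcal E(v,\xi)=0$ for all $\xi\in V$. So $v$ minimises $\mathcal E$ on $V+a$, and
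$$v_j''=2w_jv_j-w_{j-1}v_{j-1}-w_{j+1}v_{j+1},\qquad \sum v_j=1. \tag{2.3}$$

By Nakajima's theorem [16], the squared length of a tangent vector to $M_k$ is the squared $L^2$ norm of the variation of the Nahm data, provided this is orthogonal to the gauge orbits. For $(\dot B,\dot H)$ the orthogonality condition is
$$[B^\dagger,\dot B]+[B,\dot B^\dagger]+2[H,\dot H]=0.$$
It holds because $H$ is diagonal and the $B_{j,j+1}$ are real. The variation is traceless and has no $T_0$ component, so it is also orthogonal to translations and to the overall phase. Now $\dot B_{j,j+1}=w_j^{1/2}v_j$ and $\dot h_{j+1}-\dot h_j=v_j'$, so
$$F=\tfrac12\int_0^2\mathrm{tr}\,(\dot B^\dagger\dot B+\dot H^2)\,ds=\tfrac12\mathcal E(v)=\tfrac12\min_{V+a}\mathcal E. \tag{2.4}$$
Since $\dot v\in V$, it does not contribute to the derivative of (2.4). Using $\dot w_j=2w_jv_j$, we find
$$\dot F=\int_0^2\sum w_jv_j^3\,ds. \tag{2.5}$$

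The sign of $\dot F$ is determined by the following comparison principle.

**Lemma.** *Let $I\subset\mathbb Z_k$. Suppose that $C^2$ functions $\delta_j$, $j\in I$, on an open interval satisfy*
$$\delta_j''\ge2\kappa_j\delta_j-\kappa_{j-1}\delta_{j-1}-\kappa_{j+1}\delta_{j+1},$$
*where the $\kappa_j$ are non-negative functions and terms with index outside $I$ are omitted. If $\limsup\delta_j\le0$ at both ends for every $j$, then every $\delta_j\le0$.*

To prove this, write $\delta^\pm=\max(\pm\delta,0)$. Kato's inequality [17] states that $(\delta^+)''\ge1_{\{\delta>0\}}\delta''$ as distributions. So the functions $\delta_j^+$ satisfy the same inequalities as the $\delta_j$. Adding these shows that $\sum\delta_j^+$ is convex. It is non-negative and tends to zero at both ends, so it vanishes.

Applying the Lemma to $-v$ gives $v_j\ge0$. Suppose that $v_j$ vanishes at an interior point. Then $v_j'$ vanishes there too, and $0\le v_j$, $v_j''\le2w_jv_j$ force $v_j\equiv0$. By (2.3) its neighbours vanish, and so do all components, contradicting $\sum v_j=1$. Hence $0<v_j<1$. It follows that every $w_j(s)$ increases with $\sigma$, and from (2.4) and (2.5) that
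$$0<\dot F<2F. \tag{2.6}$$

## 3. The ends of the surfaces

The asymptotic configurations are known from [5], and Bielawski has studied the metric in such regions in general [18]. We derive the estimates that we need directly.

Consider first $\sigma\to-\infty$. A short calculation gives $\|e_l-e_0\|^2=l(k-l)/k$. As $a'$ is constant and $v-a$ vanishes at both ends, (2.4) gives
$$\frac{l(k-l)}{2k}+\int_0^2\|v'-a'\|^2ds\;<\;2F\;\le\;\mathcal E(a)=\frac{l(k-l)}{2k}+\int_0^2\sum w_ja_j^2\,ds. \tag{3.1}$$

We claim that $w_0$ and $w_l$ tend to zero pointwise. For $\sigma\le0$ we have $\int\|v'\|^2\le2F(0)$. Since $v_0(0)=1$, there is an $s_0>0$, independent of $\sigma\le 0$, such that $v_0\ge\frac12$ on $(0,s_0]$. So $u_0\to-\infty$ there.

Now let $s_0<s_1<2$ and put $D=u_0|_{\sigma=0}-u_0\ge0$. All the $w_j$ are bounded by their values at $\sigma=0$, so $|D''|\le C$ on $[s_0,s_1]$, uniformly in $\sigma$. The function $D+\frac C2(s-s_0)(s_1-s)$ is concave and non-negative, and tends to infinity at $s_0$. It therefore tends to infinity on $[s_0,s_1)$. This proves the claim for $w_0$, and the same argument from $s=2$ proves it for $w_l$. By dominated convergence in (3.1),
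$$F\to\frac{l(k-l)}{4k},\qquad v\to a\ \text{ in }H^1. \tag{3.2}$$

The remaining indices form the chains $0<j<l$ and $l<j<k$. Label one of them $0<j<n$, with $n=l$ or $k-l$. If the terms $w_0$ and $w_l$ are dropped, the equations on this chain have the solutions
$$\exp u_j^T=\frac{\pi^2j(n-j)}{T^2\cos^2(\pi(s-1)/T)},\qquad |s-1|<T/2. \tag{3.3}$$
For $T=2$ these are the Nahm data of the axisymmetric monopole of charge $n$.

For $T>2$ the Lemma applies to $u^T-u$ on $(0,2)$, with $\kappa_j$ the difference quotient of the exponential. Hence $u_j\ge u_j^T$. So $u_j$ decreases to a finite limit $u_j^\infty$, with locally uniform convergence of derivatives, and this limit solves the chain equations. For $T<2$ the Lemma applies to $u^\infty-u^T$ on the shorter interval. Letting $T\to2$ from both sides shows that $u^\infty$ is (3.3) with $T=2$.

Integrating $v\to a$ in $\sigma$ gives $u/2\sigma\to a$ locally uniformly. As $u''$ is locally bounded, $u'/2\sigma\to a'$ as well. For $l\ne0$ this says that $h_1-h_0\sim\frac12|\sigma|$. Thus the Nahm data split into those of axisymmetric monopoles of charges $l$ and $k-l$, at a separation asymptotic to $\frac12|\sigma|$.

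In particular, take $s=1$ and $|\zeta|=1$. Then $\Lambda$ differs by $o(1)$ from a normal matrix with blocks of sizes $n=l$ and $k-l$. The eigenvalues of each block are $\pi(j-\frac{n+1}2)$, $1\le j\le n$, plus an imaginary shift, and the two shifts move apart. For $l=0$ there is one block and no shift. So for small $\nu$ the roots of $Q\pm2\nu$ are simple. By analyticity, $X$ is smooth for all $\sigma$ outside a discrete set. (By smooth we mean that $Q^2-4\nu^2$ has distinct roots.)

Now let $\sigma\to+\infty$. Since $\prod w_j=r^{2k}$, the function $Y=\sum w_j-kr^2$ is non-negative, and $\max w_j-\min w_j\ge Y/k$. Hence
$$Y''\ge\langle w,Aw\rangle=\sum(w_{j+1}-w_j)^2\ge Y^2/k^3.$$
Following Keller and Osserman [19], compare $Y$ with the supersolution $6k^3\big((s-\epsilon)^{-2}+(2-\epsilon-s)^{-2}\big)$. The difference cannot have a positive interior maximum, so letting $\epsilon\to0$ gives
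$$0\le Y\le6k^3\big(s^{-2}+(2-s)^{-2}\big). \tag{3.4}$$
In particular the integral of $Y$ over $[1/r,2-1/r]$ is $O(r)$.

For an upper bound on $F$, use in (2.4) the function $\xi$ which equals $(1,\dots,1)/k$ on this interval and is linear on the two remaining pieces. The middle contributes $2r^2/k+O(r)$ to $\mathcal E(\xi)$. On $(0,1/r]$ and for $j\ne0$, we have $\xi_j=rs/k$ and $w_j=O(s^{-2})$ by (3.4). Monotonicity in $\sigma$ also bounds these $w_j$ below by a fixed positive multiple of $s^{-2}$, so $w_0=r^{2k}/\prod_{j\ne0}w_j=O(r^2)$. This piece therefore contributes $O(r)$, and so does the other.

For lower bounds, Maclaurin's inequality gives $\sum w_j^{-1}\le k\,r^{-2k}(r^2+Y/k)^{k-1}$, whence $(\sum w_j^{-1})^{-1}\ge(r^2-Y)/k$. Since $\sum v_j=1$, Hölder's inequality gives
$$\sum w_jv_j^2\ge\Big(\sum w_j^{-1}\Big)^{-1},\qquad \sum w_jv_j^3\ge\Big(\sum w_j^{-1/2}\Big)^{-2}\ge\frac1k\Big(\sum w_j^{-1}\Big)^{-1}.$$
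Integrating over the middle interval, we obtain $F\ge r^2/k-O(r)$ and $\dot F\ge2r^2/k^2-O(r)$. We have proved

**Theorem 1.** *For all $k\ge2$ and $0\le l<k$, the function $F$ is analytic and satisfies $0<\dot F<2F$. It tends to $l(k-l)/4k$ as $\sigma\to-\infty$. As $\sigma\to+\infty$, $F=r^2/k+O(r)$ and $\liminf\dot F/F\ge2/k$.*

## 4. Spectral curves and the metric

The line bundle $L^2$ is trivial over the spectral curve [14]. So there are nowhere vanishing holomorphic functions $f_0$ and $f_1$ on its parts $\zeta\ne\infty$ and $\zeta\neq0$, unique up to a common constant, with $f_0=e^{-2\eta/\zeta}f_1$. Let $\eta_i(\zeta)$ be the $k$ sheets near $\zeta=0$. Then $\beta_i=\eta_i(0)$ are the poles of $R$, and $f_0(\beta_i,0)=p(\beta_i)$, where $p$ is its numerator.

Atiyah and Hitchin's twistor description of the metric ([2]; see [5, Theorem 2]) says that the 2-form
$$\sum_i d\eta_i(\zeta)\wedge d\log f_0(\eta_i(\zeta),\zeta) \tag{4.1}$$
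on $M_k$ is quadratic in $\zeta$, and that the coefficient of $\zeta$ is a constant multiple of the Kähler form $\omega$. A translation by $x=x_1+ix_2$ adds $x-\bar x\zeta^2$ to $\eta_i$ and $2\bar x\zeta$ to $\log f_0$. On translations the coefficient is thus $2k\,dx\wedge d\bar x$, so in general it is $-4i\omega$.

On $\Sigma_k^l$, equation (1.6) gives $\eta_i=\beta_i+O(\zeta^2)$. The section $f_0$ changes only by a constant factor under $C_k$, so
$$\log f_0=\log p(\beta_i)+c\,\zeta/\eta+O(\zeta^2) \tag{4.2}$$
with the same $c$ on every sheet. This $c$ is invariant under rotations, and so depends only on $\sigma$. Also $p(\beta_i)$ is locally constant, because $p(\beta_i)^k=\mu^k\nu^l=\pm1$. The coefficient of $\zeta$ in (4.1) is therefore
$$\sum d\beta_i\wedge d(c/\beta_i)=d\log\nu\wedge dc=-i\dot c\,d\sigma\wedge d\theta.$$
As $\omega=F\,d\sigma\wedge d\theta$, we conclude that
$$F=\dot c/4. \tag{4.3}$$

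Suppose now that $X$ is smooth, and put $f=e^{\eta/\zeta}f_0=e^{-\eta/\zeta}f_1$. The function $f^k$ descends to $X$. So $d\Omega=-i\,d\log f$, which is a version of the differential of Ercolani and Sinha [20], has all its periods on $X$ in $(2\pi/k)\mathbb Z$. Its only poles are at the two points at infinity, where it is $\pm(1+O(\lambda^{-2}))d\lambda$. Its even part under $y\to-y$ is holomorphic, and hence zero. Using (4.2),
$$d\Omega=\frac{N(\lambda)\,d\lambda}{y}=\Big(1+\frac c{\lambda^2}+\cdots\Big)d\lambda,\qquad N=\lambda^k+(c-\alpha)\lambda^{k-2}+\cdots. \tag{4.4}$$
A holomorphic differential with real periods vanishes. So $N$ is the only polynomial of the form $\lambda^k+O(\lambda^{k-2})$ for which all periods of $N\,d\lambda/y$ are real. Its coefficients are found by solving linear equations in the complete hyperelliptic integrals of $X$, and they vary smoothly with $\sigma$.

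The periods are continuous in $\sigma$ and lie in a discrete set, so they are locally constant. We can therefore argue as in [12]. The differential $\partial_\sigma(N/y)\,d\lambda$ is exact. It has at most double poles at the branch points and no other poles. Its odd primitive is thus $U/y$, with $U$ a polynomial of degree at most $k$. Multiplying out $\partial_\sigma(N/y)=\partial_\lambda(U/y)$ gives
$$(\dot N-N-U_\lambda)\,y^2=Q\,\big[(\dot Q-Q)N-UQ_\lambda\big].$$
Since $Q$ and $y^2$ are coprime, the bracket is divisible by $y^2$. Its leading term is $-\lambda^{2k}$, so it equals $-y^2$. Hence
$$\dot QN-UQ_\lambda=QN-Q^2+4\nu^2,\qquad \dot N=N-Q+U_\lambda. \tag{4.5}$$
The coefficient of $\lambda^{2k-1}$ in the first equation shows that $\deg U\le k-1$, and then (4.4) gives $U=-\dot c\,\lambda^{k-1}+\cdots$.

By the first equation, a common root of $N$ and $Q_\lambda$ would be a multiple root of $y^2$. So these polynomials are coprime. The first equation then determines $\dot Q$ and $U$, of degrees at most $k-2$ and $k-1$, as rational functions of $\nu$ and the coefficients of $Q$ and $N$. It also shows that $U/N-y^2/(NQ_\lambda)$ is regular at the roots of $N$. The residues of $U/N$ sum to $-\dot c$, so (4.3) gives

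**Theorem 2.** *For all $k\ge2$ and $0\le l<k$, the curve $X$ is smooth outside a discrete set of values of $\sigma$. Where it is smooth, the pair $(Q,N)$ obeys the rational differential equation (4.5), and the metric on $\Sigma_k^l$ is (1.2) with*
$$F=\frac14\sum_{N(\lambda)=0}\mathrm{Res}\ \frac{4\nu^2-Q^2}{N\,Q_\lambda}\,d\lambda. \tag{4.6}$$

Thus one smooth spectral curve determines its whole family, and the metric, by analytic continuation. The tetrahedral and octahedral curves of [6] supply starting points for $\Sigma_3^1$ and $\Sigma_4^2$.

We can also show that $\alpha$ is a global coordinate on each family of curves. Near $s=0$ we have $w_0=O(s^2)$ and
$$u_j=\log\frac{j(k-j)}{s^2}+\epsilon_js+\gamma_js^2+O(s^3),\qquad 0<j<k.$$
Let $A_0$ be $A$ with row and column $0$ deleted. It is invertible, and the terms of order $1/s$ in (1.4) give $\epsilon_j=0$. We may compute $\|x\|^2$ as $\langle x,A_0^{-1}x\rangle$ with $x_0$ dropped, and $A_0^{-1}(1,\dots,1)$ has components $\frac12j(k-j)$. Substituting in $\alpha=\sum w_j-\frac12\|u'\|^2$ gives
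$$\alpha=3\sum j(k-j)\gamma_j.$$
Each $u_j$ increases with $\sigma$, so each $\gamma_j$ is non-decreasing, and so is $\alpha$.

The coefficient of $\lambda^{k-2}$ in the second equation of (4.5) gives $\dot\alpha=k\dot c-c$. By (4.3) and Theorem 1, $c\sim2r^2$ and $\alpha\sim kr^2$ for large $r$. Being analytic and not constant, $\alpha$ is strictly increasing. Section 3 and (1.7) give its limit at the other end.

**Corollary.** *On $\Sigma_k^l$ the coefficient $\alpha$ is a strictly increasing function of $|\nu|$. Its range is $\mathbb R$ if $l\ne0$, and $[\pi^2k(k^2-1)/24,\infty)$ if $l=0$.*

This proves the positivity of $\alpha$ for $l=0$, which was suggested in [5] for $k=3,4$. It also shows that each family with $l\ne0$ has exactly one curve with $\alpha=0$, up to rotation. For $k=3$ we recover the theorem of Braden and Enolski that such a curve must be tetrahedral [21].

## 5. Planar monopoles and combs

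In this Section $l=0$. The function $u(2-s)$ satisfies the same equations and boundary conditions as $u(s)$, so they agree by the uniqueness in Section 2. Thus $H(1)=0$. At $s=1$ the matrix $\Lambda(\zeta)$ is then Hermitian for $|\zeta|=1$, and $\Lambda(-\zeta)=-\Lambda(\zeta)$. So $Q$ is real and $Q(-\lambda)=(-1)^kQ(\lambda)$.

The residue of $\Lambda$ at $s=0$ is tridiagonal with non-zero off-diagonal entries, so its eigenspaces are one-dimensional. The same holds for $\Lambda$ at small $s$, and hence at all $s$ by the Lax equation. It follows that $Q-2\nu\cos\vartheta$ has $k$ distinct real roots for every real $\vartheta$. So $X$ is smooth for every $\nu>0$, and $Q^{-1}[-2\nu,2\nu]$ consists of $k$ disjoint real intervals. We call these the bands, and the $k-1$ intervals between them the gaps.

By uniqueness, $N$ is real. The integral of $N\,d\lambda/y$ over a band is then both real and imaginary, so it vanishes. Hence $N$ has one root inside each band. Take the branch $y\sim\lambda^k$ outside the bands; then $N/y>0$ on the gaps.

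The integral over a gap is half a period, so it is independent of $\nu$. As $\nu\to0$ the bands shrink to the points $\pi(j-\frac{k+1}2)$, by Section 3. Now $N/y$ is a product of $k$ factors, one for each band. At distance $d$ from a band of length $\epsilon$, its factor lies between $(1+\epsilon/d)^{-1/2}$ and $(1+\epsilon/d)^{1/2}$. So the integral over each gap tends to $\pi$. For every $\nu$, therefore,
$$\int_{\rm band}\frac{N\,d\lambda}{y}=0,\qquad\int_{\rm gap}\frac{N\,d\lambda}{y}=\pi. \tag{5.1}$$

These conditions say that $\Omega=\int N\,d\lambda/y$ is a Schwarz–Christoffel map. Normalised by $\Omega=\lambda+O(1/\lambda)$, it is odd, and it maps the complement of the bands conformally onto the complement of a *comb*
$$\bigcup_{j=1}^k\Big\{\pi\Big(j-\frac{k+1}2\Big)+it\;:\;|t|\le d_j\Big\},\qquad d_j>0. \tag{5.2}$$
The Green's function of the complement of the bands, with pole at infinity, is $\frac1k\log|W|=\log(|\lambda|/r)+o(1)$. The argument of $W$ changes by $2\pi$ around each band. So the comb has logarithmic capacity $r$, and each slit has harmonic measure $1/k$ as seen from infinity. We call a comb with this last property *balanced*.

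We claim that a balanced comb is determined by its capacity. Let $g$ and $\tilde g$ be the Green's functions of two such combs of equal capacity, extended by zero on the slits. Let $I_j$ be the longer of the two $j$th slits, and let $S$ be the set of $j$ with $\tilde d_j>d_j$. The function $\phi=g-\tilde g$ is continuous on the Riemann sphere, harmonic off the $I_j$, and zero at infinity. The measure $\Delta\phi$ has total mass zero on each $I_j$. Also $\phi\ge0$ on $I_j$ for $j\in S$, and $\phi\le0$ on $I_j$ for $j\notin S$.

It follows that $\phi^+$ is subharmonic off $\bigcup_SI_j$, while $\phi^-$ is subharmonic near $\bigcup_SI_j$. Since $\phi^+=\phi+\phi^-$, the measure $\Delta\phi^+$ has non-negative total mass on each $I_j$ with $j\in S$, and is a non-negative measure elsewhere. Its total mass on the sphere is zero. So $\phi^+$ is harmonic off $\bigcup_SI_j$. As it is non-negative and vanishes at infinity, it is zero. By symmetry $\phi^-=0$, and the combs coincide.

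Conversely, let $Q=\lambda^k+O(\lambda^{k-2})$ be any real polynomial for which $Q^2-4\nu^2$ has $2k$ distinct real roots, and suppose (5.1) holds for some monic $N$ of degree $k$. The same construction gives a translate of a balanced comb of capacity $r$. The conformal map from the exterior of this comb onto a horizontal slit domain, with derivative $1$ at infinity, is unique up to translation. So $Q$ is a translate of the monopole's polynomial. Neither has a term $\lambda^{k-1}$, so they are equal. We have proved

**Theorem 3.** *Let $k\ge2$ and $\nu>0$, and let $Q=\lambda^k+O(\lambda^{k-2})$. The curve (1.6) is the spectral curve of a monopole in $\Sigma_k^0$ if and only if $Q$ is real, $Q^2-4\nu^2$ has $2k$ distinct real roots, and (5.1) holds for a monic polynomial $N$ of degree $k$.*

*There is exactly one such $Q$ for each $\nu$. Its bands are the images of the slits of the unique balanced comb of capacity $\nu^{1/k}$, under the conformal map $\lambda=\Omega+c/\Omega+\cdots$ onto a horizontal slit domain. The metric is given by $F=\frac14\,dc/d\log\nu$.*

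Notice that Hitchin's cohomology vanishing condition [14] does not have to be checked separately.

As an example take $k=2$, and let $K$ and $E$ be the complete elliptic integrals of parameter $m$. By Legendre's relation, (5.1) is solved by $\nu=mK^2/4$, $\alpha=(2-m)K^2/2$ and $N=\lambda^2-KE$. Formula (4.6) becomes
$$F=\frac{K(K-E)\big(E-(1-m)K\big)}{8E},$$
which is the rounded cone of Atiyah and Hitchin.

## 6. Monopole scattering

Along a geodesic of (1.2) with unit speed, $J=F\,d\theta/dt$ is conserved and
$$F^2\,(d\sigma/dt)^2=F-J^2. \tag{6.1}$$
Since $\dot F>0$, no circle $\sigma=\text{const}$ is a geodesic, and $F-J^2$ has at most one zero, which is simple. So every geodesic reaches $\sigma=+\infty$ in at least one direction. We orient it to come in from there.

For large $r$ there are $k$ unit monopoles at the $k$th roots of $\nu$ [5, 18]. Write one of these as $re^{i\varphi}$, with $\varphi=\theta/k$. By Theorem 1 the metric is $k(1+O(1/r))(dr^2+r^2d\varphi^2)$. Each monopole therefore has initial speed $k^{-1/2}$, and $r^2\,d\varphi/dt\to J$. Its impact parameter relative to the centre is $b=\sqrt k\,|J|$. By Theorem 1, $kF$ increases from $b_c^2$ to infinity, where
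$$b_c=\tfrac12\sqrt{l(k-l)}. \tag{6.2}$$

Suppose $b>b_c$. The geodesic turns back at the unique $\sigma_0$ with $kF(\sigma_0)=b^2$. The polar angle swept out by each monopole is
$$\Phi(b)=\frac2k\int_0^\infty\Big(\frac{F(\sigma_0+x)}{F(\sigma_0)}-1\Big)^{-1/2}dx. \tag{6.3}$$
If the ratio in the integrand were $e^{2\rho x}$, this would equal $\pi/k\rho$. So $\dot F<2F$ gives $\Phi>\pi/k$.

On any half-line $\sigma\ge\sigma_1$, Theorem 1 bounds $\dot F/F$ below by a positive constant, so dominated convergence applies to (6.3). Thus $\Phi$ is continuous. As $b\to\infty$ the ratio tends to $e^{2x/k}$, and $\Phi\to\pi$.

Now let $b$ decrease to $b_c$, so that $\sigma_0\to-\infty$. If $l=0$ the metric is smooth at $\nu=0$, so $\dot F/F\to2$ and $\Phi\to\pi/k$. If $l\ne0$ the ratio tends to $1$, and $\Phi\to\infty$ by Fatou's lemma.

Suppose instead that $l\neq0$ and $b\le b_c$. Then $F>J^2$ everywhere, so $\sigma$ decreases to $-\infty$, and
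$$|d\sigma/dt|\to\frac{\sqrt k}{b_c}\sqrt{1-b^2/b_c^2}.$$
By Section 3 the monopole splits into two axisymmetric clusters, at a separation asymptotic to $\frac12|\sigma|$. The fraction $J^2/F$ of the kinetic energy which is in the angular motion tends to $b^2/b_c^2$. This motion corresponds to opposite electric charges on the clusters [5].

In summary, our main result is the following.

**Theorem 4.** *Let $k\ge2$, $0\le l<k$ and $b_c=\frac12\sqrt{l(k-l)}$. No geodesic on $\Sigma_k^l$ is closed or bounded. Up to time reversal, every geodesic starts with $k$ unit monopoles coming in from infinity with some impact parameter $b\ge0$.*

*(i) If $b>b_c$, the $k$ monopoles return to infinity in the plane, after sweeping out an angle $\Phi(b)>\pi/k$. The function $\Phi$ is continuous and tends to $\pi$ as $b\to\infty$. As $b\downarrow b_c$ it tends to $\pi/k$ if $l=0$, and to infinity if $l\neq0$.*

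*(ii) If $l\ne0$ and $b\le b_c$, axisymmetric clusters of charges $l$ and $k-l$ separate to infinity along the axis. Their asymptotic relative speed is*
$$\frac{k}{\sqrt{l(k-l)}}\,\sqrt{1-\frac{4b^2}{l(k-l)}}$$
*times the initial speed of each monopole.*

*(iii) If $l=0$ and $b=0$, the monopoles pass through the axisymmetric configuration and scatter through $\pi/k$.*

The case $b=0$ is the result of [5], and the case $k=2$ is that of [2]. The necessity of $b\le b_c$ in (ii) depends only on the radius of the far end of the surface. Its sufficiency depends on there being no narrower neck in the interior, which is what (2.6) shows. The absence of closed geodesics is special to these surfaces, since $M_k$ itself contains closed geodesics [3, 22].

Two questions remain open. For $l\ne0$ we have the differential equation (4.5) and the limiting curves, but no description as explicit as Theorem 3. We have also not shown that $\Phi(b)$ is monotone for $l=0$. By (6.3), this would follow if $\Sigma_k^0$ had positive curvature.

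## References

1. Manton, N.S.: A remark on the scattering of BPS monopoles. Phys. Lett. **110B**, 54 (1982); Stuart, D.: The geodesic approximation for the Yang–Mills–Higgs equations. Commun. Math. Phys. **166**, 149 (1994)
2. Atiyah, M.F., Hitchin, N.J.: The geometry and dynamics of magnetic monopoles. Princeton University Press 1988
3. Houghton, C.J., Sutcliffe, P.M.: Inversion symmetric 3-monopoles and the Atiyah–Hitchin manifold. Nonlinearity **9**, 1609 (1996); Bielawski, R.: Existence of closed geodesics on the moduli space of $k$-monopoles. Nonlinearity **9**, 1463 (1996)
4. Braden, H.W., Sutcliffe, P.M.: A monopole metric. Phys. Lett. **B391**, 366 (1997)
5. Manton, N.S., Murray, M.K.: Symmetric monopoles. hep-th/9407102
6. Hitchin, N.J., Manton, N.S., Murray, M.K.: Symmetric monopoles. Nonlinearity **8**, 661 (1995)
7. Sutcliffe, P.M.: Seiberg–Witten theory, monopole spectral curves and affine Toda solitons. Phys. Lett. **B381**, 129 (1996); Cyclic monopoles. Nucl. Phys. **B505**, 517 (1997)
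8. Braden, H.W.: Cyclic monopoles, affine Toda and spectral curves. Commun. Math. Phys. **308**, 303 (2011)
9. Braden, H.W., D'Avanzo, A., Enolski, V.Z.: On charge-3 cyclic monopoles. Nonlinearity **24**, 643 (2011)
10. Braden, H.W., Disney-Hogg, L.: Towards a classification of charge-3 monopoles with symmetry. arXiv:2303.18189; Dihedrally symmetric monopoles and affine Toda equations. arXiv:2407.20747
11. Dai, S., Li, Q.: On cyclic Higgs bundles. Math. Ann. **376**, 1225 (2020)
12. Grinevich, P.G., Schmidt, M.U.: Period preserving nonisospectral flows and the moduli space of periodic solutions of soliton equations. Physica **D87**, 73 (1995)
13. Marchenko, V.A., Ostrovskii, I.V.: A characterization of the spectrum of Hill's operator. Math. USSR Sbornik **26**, 493 (1975)
14. Hitchin, N.J.: Monopoles and geodesics. Commun. Math. Phys. **83**, 579 (1982); On the construction of monopoles. Commun. Math. Phys. **89**, 145 (1983)
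15. Donaldson, S.K.: Nahm's equations and the classification of monopoles. Commun. Math. Phys. **96**, 387 (1984); Hurtubise, J.: Monopoles and rational maps: a note on a theorem of Donaldson. Commun. Math. Phys. **100**, 191 (1985)
16. Nakajima, H.: Monopoles and Nahm's equations. In: Einstein metrics and Yang–Mills connections. New York: Dekker 1993
17. Kato, T.: Schrödinger operators with singular potentials. Israel J. Math. **13**, 135 (1972)
18. Bielawski, R.: Monopoles and the Gibbons–Manton metric. Commun. Math. Phys. **194**, 297 (1998); Monopoles and clusters. Commun. Math. Phys. **284**, 675 (2008)
19. Keller, J.B.: On solutions of $\Delta u=f(u)$. Commun. Pure Appl. Math. **10**, 503 (1957); Osserman, R.: On the inequality $\Delta u\ge f(u)$. Pacific J. Math. **7**, 1641 (1957)
20. Ercolani, N., Sinha, A.: Monopoles and Baker functions. Commun. Math. Phys. **125**, 385 (1989)
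21. Braden, H.W., Enolski, V.Z.: On the tetrahedrally symmetric monopole. Commun. Math. Phys. **299**, 255 (2010)
22. Bates, L., Montgomery, R.: Closed geodesics on the space of stable two-monopoles. Commun. Math. Phys. **118**, 635 (1988)
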